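\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\quad\lower0.05cm\hbox{$\Box$}}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill\qed\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calC}{{\cal C}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\gp}[1]{\langle #1\rangle}

\begin{document}

\title{Isomorphisms and wild automorphisms:\\
Free and hyperbolic groups localized at a set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two torsion-free hyperbolic groups have isomorphic
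$P$-localizations if and only if both arise from one group by
adjoining finitely many roots. In particular a perfect one is
determined by its localization. We also find generators for the
automorphism group of a localized free group. The analogue of
Nielsen's theorem holds exactly when the prime $2$ is not inverted:
free $\Q$-groups have wild automorphisms in every finite rank at
least two.
\end{abstract}

\section{Introduction}

Let $P$ be a set of primes. The primes outside $P$ will be called
{\it inverted}, and we assume that there is at least one. A group is
$P$-local if its elements have unique $p$-th roots for every inverted
prime $p$, and $G\to L_PG$ denotes the universal homomorphism to such
a group. In a $P$-local group the power $g^r$ is defined for all $r$
in the ring $R=\Z[1/p : p\notin P]$. When $P$ is empty, the
localization of a free group is known as a free $\Q$-group.

Outside the nilpotent world this functor changes a group drastically.
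Rodr\'{\i}guez, Scherer and Viruel \cite{RSV} used Baumslag's
construction of $L_PG$ by successive adjunction of roots \cite{Bau} to
show that it destroys perfectness and acyclicity. Their result belongs
to a long study of what localization functors preserve; see
\cite{Cas}, \cite{BF} and, for recent progress, \cite{IK}. Instead of
testing properties one at a time, one can ask for a full account of
the information which is lost.

\medskip

\noindent {\bf Question}: When is $L_PG$ isomorphic to $L_PH$, and
what are the isomorphisms?

\medskip

We answer this for torsion-free word-hyperbolic groups, which we simply
call {\it hyperbolic}. Adjoining a root does not change the
localization. Call $K$ a {\it tower} over $A$ if it is obtained from
$A$ by finitely many steps $B\subset B*_{w=t^p}\gp{t}$, where $p$ is an
inverted prime and $w$ is not a proper power in $B$.

\bigskip

\noindent {\bf Theorem \ref{classification}}
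{\it Let $G$ be hyperbolic and let $H$ be a finitely generated group
which embeds in $L_PH$. Then $L_PG\cong L_PH$ if and only if $G$ and
$H$ are towers over isomorphic hyperbolic groups.}

\bigskip

The content of the theorem is that one can pass from $G$ and $H$ to a
common group by {\it removing} roots. It follows that localization is
injective on isomorphism classes of perfect hyperbolic groups,
although it destroys their perfectness.

The proof describes the isomorphisms as well, and the most interesting
case is that of the free group $F_n$ on $x_1,\dots,x_n$. An
automorphism of $L_PF_n$ is {\it elementary} if it fixes all generators
but one, say $x_i$, and sends $x_i$ either to $x_i^r$ with
$r\in R^\times$, or to $ux_i$ with $u$ in the $P$-local subgroup
generated by the other generators. A product of elementary and inner
automorphisms is {\it tame}; any other automorphism is {\it wild}. We
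write $[a,b]=aba^{-1}b^{-1}$.

\bigskip

\noindent {\bf Theorems \ref{wild} and \ref{nielsen}}
{\it Let $n\geq 2$. If $2$ is not inverted, every automorphism of
$L_PF_n$ is tame. If $2$ is inverted, then
$$
x_n\longmapsto [x_1,x_n]^{1/2}\,x_n,\qquad x_i\longmapsto x_i\quad (i<n)
$$
is an automorphism outside the normal closure of the tame ones, and
$\Aut(L_PF_n)$ is generated by the tame automorphisms and three
explicit further families. If moreover $n\geq 3$, the quotient by that
normal closure maps onto a free abelian group of infinite rank.}

\bigskip

For comparison, all automorphisms of free groups and of free Lie
algebras of finite rank are tame, by theorems of Nielsen and Cohn
\cite{Cohn}, whereas a polynomial ring in three variables in
characteristic zero has wild ones \cite{SU}. Our example stays wild
when generators are added. It comes from Dyck's classical observation
that a torus and a Klein bottle become homeomorphic after a crosscap is
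added to each. The M\"obius band is the only reason why the prime $2$
is special.

Both results translate to spaces, because the $P$-localization of
Casacuberta and Peschke \cite{CP} sends $BG$ to $BL_PG$ when $G$ is
hyperbolic (Corollary~\ref{spaces}).

The groups $L_PG$ considered here were described by Baumslag
\cite{Bau} and by Myasnikov and Remeslennikov \cite{MR}. Kharlampovich
and Myasnikov solved the conjugacy problem in $\Q$-completions of
hyperbolic groups \cite{KM1} and equations in free $\Q$-groups
\cite{KM2}, and Jaikin-Zapirain \cite{JZ} proved that the latter are
residually torsion-free nilpotent. We know of no earlier description of
their isomorphisms. The idea of pushing a configuration down a chain of
root extensions goes back to \cite{KM2}, and our modular groups are
modelled on those of Rips and Sela \cite{RS1}, whose JSJ theory
\cite{RS2} is our main tool.

\section{Root extensions and lattices}

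Let $\calC$ be the class of countable groups in which the centralizer
of every non-trivial element is infinite cyclic. It contains the
hyperbolic groups and is closed under subgroups. A group in $\calC$ is
torsion-free, and roots of any order are unique when they exist. A
maximal cyclic subgroup $\gp{z}$ is malnormal: if $gzg^{-1}=z^{-1}$,
then $g^2\in\gp{z}$ is both fixed and inverted by $g$, which is
impossible.

\begin{definition}
{\rm Let $A\in\calC$, let $w\neq 1$ generate a maximal cyclic subgroup
of $A$, and let $p$ be an inverted prime. We call
$K=A*_{w=t^p}\gp{t}$ a {\it root extension} of $A$ with {\it root}
$t$, and write $A\lessdot K$.}
\end{definition}

If a group $K\in\calC$ splits as $A*_{w=t^p}\gp{t}$, then $\gp{w}$ is
automatically maximal cyclic in $A$, since $C_A(w)$ commutes with $t$.
The Bass--Serre tree of a root extension has {\it $A$-vertices} and
{\it $t$-vertices}. A $t$-vertex has $p$ edges, all with the same
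stabilizer. The following facts are well known \cite{Bau,MR,KM1}.

\begin{lemma}
\label{root}
Let $A\lessdot K$ as above and $1\neq a\in A$.
\begin{enumerate}
\item[\rm (i)] $K\in\calC$, and $\gp{t}$ is maximal cyclic in $K$.
\item[\rm (ii)] The index of $C_A(a)$ in $C_K(a)$ is $p$ if $a$ is
conjugate in $A$ to a power of $w$, and $1$ otherwise.
\item[\rm (iii)] If $g\in K$ and $gag^{-1}\in A$, then $g\in A\,C_K(a)$.
\item[\rm (iv)] $L_PA\to L_PK$ is an isomorphism.
\item[\rm (v)] $A$ is hyperbolic if and only if $K$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
By malnormality no non-trivial element fixes two edges at an
$A$-vertex. The fixed set of a non-trivial elliptic element is
therefore a single vertex or the star of a $t$-vertex, and its
centralizer fixes the center of this set. The centralizer of a
hyperbolic element acts faithfully by translations on its axis. This
gives (i) and (ii). For (iii), let $v$ be the vertex with stabilizer
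$A$. Then $a$ fixes $v$ and $g^{-1}v$, so these vertices are in the
same $C_K(a)$-orbit. Part (iv) holds because homomorphisms from $A$ to
a $P$-local group extend uniquely to $K$. Part (v) follows from the
combination theorem \cite{KM1} and from the quasiconvexity of vertex
groups of cyclic splittings \cite[Proposition~1.2]{Bow}.
\end{proof}

For $G\in\calC$ we can choose a chain
$G=G_0\lessdot G_1\lessdot\cdots$ in which every element eventually
acquires a $p$-th root for each inverted $p$. Its union is $P$-local,
so it is $L_PG$. In particular $G$ embeds in $L_PG$, and roots of any
order are unique in $L_PG$. From now on $\Lambda$ denotes the
localization of a non-trivial hyperbolic group.

\begin{definition}
{\rm A {\it lattice} in $\Lambda$ is a finitely generated subgroup $H$
such that $L_PH\to\Lambda$ is an isomorphism.}
\end{definition}

Every finitely generated subgroup of $\Lambda$ lies in a hyperbolic
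lattice, namely a term of the chain above, and so belongs to $\calC$.
If $H$ is a lattice and $\gp{w}$ is maximal cyclic in $H$, then
$\gp{H,w^{1/p}}\subset\Lambda$ is a lattice and is the corresponding
root extension of $H$. Applying Lemma~\ref{root} along a chain which
starts at $H$, we obtain for $1\neq a\in H$ with $C_H(a)=\gp{z}$, and
for $g\in\Lambda$:
\begin{equation}
\label{conj}
C_\Lambda(a)=z^R,\qquad\mbox{and}\qquad
gag^{-1}\in H\ \Longrightarrow\ g\in H z^R .
\end{equation}

\begin{proposition}
\label{tower}
If $H\subset K$ are lattices, then $K$ is a tower over $H$. Hence all
lattices are hyperbolic.
\end{proposition}

\begin{proof}
Starting from $H$, form a finite or infinite chain of root extensions
$H_i$ inside $K$, in such a way that its union $H'$ contains every
$g\in K$ with $g^p\in H'$ for an inverted prime $p$. This is possible:
if $g^p\in H_i$ and $g\notin H_i$, then $g^p=w^k$ with $\gp{w}$ maximal
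cyclic in $H_i$ and $k$ prime to $p$, so that
$\gp{H_i,g}=\gp{H_i,w^{1/p}}$.

By (\ref{conj}), applied to the lattices $H_i$, the subgroup $H'$ is
malnormal in $K$. So no non-trivial element of the double
$D=K*_{H'}K$ fixes two edges of its tree. As in Lemma~\ref{root} it
follows that $D\in\calC$, and $D$ embeds in $L_PD$. The two inclusions
$K\to L_PD$ agree on $H$, hence they are equal. Thus $H'=K$, and the
chain is finite because $K$ is finitely generated. The last claim
follows from Lemma~\ref{root}(v).
\end{proof}

Towers satisfy a Jordan--H\"older theorem. The {\it type} of a root
extension of lattices with root $t$ is the conjugacy class in $\Lambda$
of the subgroup $C_\Lambda(t)$.

\begin{proposition}
\label{JH}
Let $H\subset K$ be lattices. All towers from $H$ to $K$ have the same
number of steps of each type.
\end{proposition}

\begin{proof}
We compare two towers by induction on the length $m$ of the first. Let
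their first steps be $H_1=\gp{H,w^{1/p}}$ and $H_1'=\gp{H,v^{1/q}}$. If
$\gp{v}$ and $\gp{w}$ are conjugate in $H$ and $p=q$, these steps
coincide and have the same type, and induction applies. Otherwise
Lemma~\ref{root}(ii) shows that $H_2=\gp{H_1,H_1'}$ is a root extension
of both, and that $H\lessdot H_1\lessdot H_2$ and
$H\lessdot H_1'\lessdot H_2$ have the same two types. Choose a tower
from $H_2$ to $K$. By induction the resulting tower from $H_1$ has the
same types as the rest of the first tower. In particular it has length
$m-1$, and then so does the resulting tower from $H_1'$. Induction
applied to $H_1'$ finishes the proof.
\end{proof}

\section{A wild automorphism}

An endomorphism of $\Lambda$ is the same thing as a homomorphism from a
lattice $K$ to $\Lambda$. If $U$ is a free factor of $K$, then $L_PU$
is a retract of $\Lambda$, which we denote by $\bar U$. The following
endomorphisms are the {\it moves} of $K$. Each is the identity on $U$.

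\begin{enumerate}
\item[(M1)] Let $E$ be infinite cyclic and $z\in C_\Lambda(E)$. If
$K=U*_EV$, conjugate $V$ by $z$. If $K$ is an HNN extension
$\gp{U,s\mid sEs^{-1}=E'}$, send $s$ to $sz$. These moves are the
{\it twists}.
\item[(M2)] If $K=U*V$ and $u\in\bar U$, conjugate $V$ by $u$.
\item[(M3)] If $K=U*\gp{x}$, send $x$ to $ux$ with $u\in\bar U$, or to
$x^r$ with $r\in R^\times$.
\end{enumerate}
When $2$ is inverted, and only then, there are three more families.
\begin{enumerate}
\item[(M4)] If $K=U*V$, $u\in\bar U$ and $v\in\bar V$, conjugate $V$ by
$(uv)^{1/2}$.
\item[(M5)] If $K=U*\gp{x}$ and $u,v\in\bar U$, send $x$ to
$(u\,xvx^{-1})^{1/2}\,x$.
\item[(M6)] If $K=U*\gp{x}$, $u\in\bar U$ and $r\in R$, send $x$ to
$x\gamma^r$, where $\gamma=(ux^2)^{1/2}x^{-1}$.
\end{enumerate}

\begin{lemma}
Every move is an automorphism of $\Lambda$.
\end{lemma}

\begin{proof}
A twist fixes $E$, hence also $C_\Lambda(E)$ by uniqueness of roots, so
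the twist by $z^{-1}$ is its inverse. The cases (M2) and (M3) are
clear. In (M6), $\gamma$ is the unique solution of
$\gamma x\gamma x^{-1}=u$, as this equation says $(\gamma x)^2=ux^2$.
It remains a solution when $x$ is replaced by $x\gamma^r$. The move
therefore fixes $\gamma$, and replacing $r$ by $-r$ gives its inverse.

Let $\phi$ be the move (M4), and put $a=(uv)^{1/2}$. Then
$a^{-1}u=av^{-1}$, so
\begin{equation}
\label{dyck}
(a^{-1}u)^2=av^{-1}a^{-1}u=\phi(v^{-1}u).
\end{equation}
Hence $\phi$ sends $c=(v^{-1}u)^{1/2}u^{-1}=u^{-1}(uv^{-1})^{1/2}$ to
$a^{-1}$. If $\psi$ fixes $U$ and conjugates $V$ by $c$, then
$\phi\psi={\rm id}$. Thus all moves (M4) are surjective. Since $\psi$
is a composite of moves (M4) and (M2), it is surjective as well as
injective, and $\phi$ is its inverse. The same computation, with
$xvx^{-1}$ in place of $v$ and $\psi(x)=cx$, deals with (M5).
\end{proof}

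\begin{theorem}
\label{wild}
Suppose that $2$ is inverted and $n\geq2$. There is a homomorphism
$$
(\delta_k)_{k\geq 2}:\ \Aut(L_PF_n)\longrightarrow\bigoplus_{k\geq2}\Z
$$
which vanishes on tame automorphisms, and such that $\delta_2$ takes
the value $1$ on the automorphism $x_n\mapsto[x_1,x_n]^{1/2}x_n$. It is
surjective if $n\geq3$.
\end{theorem}

\begin{proof}
Write $F=F_n$ and $\Lambda=L_PF$. The power series with constant term
$1$ in $\Q\langle\!\langle X_1,\dots,X_n\rangle\!\rangle$ form a
$P$-local group, so $x_i\mapsto 1+X_i$ defines a homomorphism $\mu$ on
$\Lambda$. Define the {\it depth} of $g$ as the lowest degree occurring
in $\mu(g)-1$. It does not change under conjugation or under non-zero
powers. An endomorphism of $\Lambda$ is covered by a substitution of
power series and cannot lower depth. So automorphisms preserve it.

For lattices $H\subset K$, let $n_k(H,K)$ be the number of steps in a
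tower from $H$ to $K$ whose root has depth $k$. This is well defined by
Proposition~\ref{JH}. For arbitrary lattices put
$$
d_k(H,H')=n_k(H,K)-n_k(H',K),
$$
where $K$ is a lattice containing both. This does not depend on $K$. It
satisfies $d_k(H,H'')=d_k(H,H')+d_k(H',H'')$ and is invariant under
$\Aut(\Lambda)$. Hence $\delta_k(\alpha)=d_k(F,\alpha F)$ is a
homomorphism, and for each $\alpha$ it vanishes for almost all $k$.

Let $k\geq2$. If $\alpha$ is conjugation by $g$, take $K$ containing
$F$ and $g$; conjugating a tower from $F$ to $K$ shows that
$\delta_k(\alpha)=0$. Write $F=U*\gp{x_i}$. If $\alpha(x_i)=x_i^r$,
then $F$ and $\alpha F$ reach a common lattice by adjoining powers of
$x_i$, which have depth $1$. If $\alpha(x_i)=ux_i$, choose a tower $U'$
over $U$ which contains $u$. Then $U'*\gp{x_i}=U'*\gp{ux_i}$ is
obtained from $F$ and from $\alpha F$ by adjoining the same roots. So
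$\delta_k$ vanishes on all tame automorphisms.

Now let $x=x_n$, let $u\in U=\gp{x_1,\dots,x_{n-1}}$ have depth $j$,
and put $a=[u,x]^{1/2}$. Let $\theta_u$ be the move (M5) which sends
$x$ to $y=ax$. By (\ref{dyck}) the element $b=a^{-1}u$ satisfies
$b^2=yuy^{-1}u$. Neither $[u,x]\in F$ nor
$yuy^{-1}u\in\theta_uF=U*\gp{y}$ is a proper power. Therefore
$$
F\ \lessdot\ \gp{F,a}=\gp{\theta_uF,b}\ \gtrdot\ \theta_uF .
$$
If $\ell$ is the leading term of $\mu(u)-1$, those of $\mu(a^2)-1$ and
$\mu(b^2)-1$ are $\ell X_n-X_n\ell$ and $2\ell$. So $a$ has depth $j+1$
and $b$ has depth $j$. Thus $\delta_{j+1}(\theta_u)=1$,
$\delta_j(\theta_u)=-1$, and the other $\delta_k(\theta_u)$ vanish.
Taking $u=x_1$ gives $\delta_2(\theta_u)=1$. If $n\geq3$, iterated
commutators in $U$ realize every depth $j$, and surjectivity follows.
\end{proof}

\section{The modular group of a lattice}

Let $\Mod(K)\subset\Aut(\Lambda)$ be generated by the inner
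automorphisms of $\Lambda$ and all moves of the lattice $K$. The aim of
this section is to prove that this group can only grow when $K$
shrinks. We shall often use two remarks. First,
$\Mod(\alpha K)=\alpha\Mod(K)\alpha^{-1}$, so $\Mod(\alpha K)=\Mod(K)$
if $\alpha\in\Mod(K)$. Second, if $K=J*K'$, then every element of
$\Mod(J)\subset\Aut(\bar J)$, extended by the identity on $K'$, lies in
$\Mod(K)$. For a move, add $K'$ to $U$; an inner automorphism of
$\bar J$ extends to the composite of a move (M2) and an inner
automorphism.

A {\it cyclic splitting} will mean a non-trivial amalgam or HNN
extension over an infinite cyclic group. A {\it Grushko decomposition}
is a free product decomposition into one-ended and infinite cyclic
groups. We quote three facts.

\begin{enumerate}
\item[(F1)] Suppose that a finitely generated torsion-free group has a
cyclic splitting in which no vertex group has a non-trivial free
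splitting with the incident edge groups elliptic. Then the group is
one-ended \cite[Theorem~18]{Wil}; see also \cite{Tou}.

\item[(F2)] Fix a Grushko decomposition of a hyperbolic group. Any
other is its image under a product of automorphisms which conjugate one
factor, or multiply the generator of a cyclic factor, by an element of
another factor. This follows from Fouxe-Rabinovitch's generators for
the automorphism group of a free product; see \cite{Gil}.

\item[(F3)] Consider two cyclic splittings of a one-ended hyperbolic
group $K$, and suppose that the edge group of the first is not elliptic
in the second. Then $K=\pi_1X$, where $X$ is a graph of spaces one of
whose vertex spaces is a compact connected $\pi_1$-injective surface
$\Sigma$ with $\chi(\Sigma)<0$, attached only along its boundary. Both
splittings are dual to essential non-peripheral two-sided simple closed
curves on $\Sigma$. Such a curve may bound a M\"obius band.
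\end{enumerate}

The last fact is part of JSJ theory \cite{RS2}. In this form it follows
from \cite[Theorem~9.18]{GL}, which provides a JSJ tree compatible with
all cyclic splittings, and from the description of the splittings of a
surface group in \cite[Proposition~5.4]{GL}.

Our first lemma recognizes products of twists. Let a lattice $H$ act
without inversions on a tree $T$ with infinite cyclic edge stabilizers.
A {\it labelling} assigns to each oriented edge $e$ an element
$z_e\in C_\Lambda(H_e)$, with $z_{\bar e}=z_e^{-1}$ and
$z_{he}=hz_eh^{-1}$. Let $Z(v,v')$ be the product of the labels along
the path from $v$ to $v'$, written from left to right.

\begin{lemma}
\label{multitwist}
For any vertex $v$, the formula $\tau(h)=Z(v,hv)\,h$ defines an element
of $\Mod(H)$. Every twist of $H$ has this form.
\end{lemma}

\begin{proof}
The formula defines a homomorphism $H\to\Lambda$, and changing $v$
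changes it by an inner automorphism. We may thus assume that $T$ is
minimal, so that it has finitely many orbits of edges. If only one
orbit has non-trivial labels, collapse the others. The formula then
gives, up to an inner automorphism, the twist of the resulting
splitting, and all twists arise in this way.

In general, let $\tau''$ be defined by keeping only the labels on one
orbit, and let $\tau'$ and $Z'$ be defined by keeping only the others.
If $e$ has origin $o$, then $\tau'$ is conjugation by $Z'(v,o)$ on
$H_e$, hence on $C_\Lambda(H_e)$ by uniqueness of roots. Substituting
this in $\tau'(\tau''(h))$ gives $\tau'\tau''=\tau$, and we conclude by
induction.
\end{proof}

Given a Grushko decomposition $K=K_1*\cdots*K_m$, call a move of one of
the kinds (M2)--(M6) {\it standard} if the two free factors which it
uses are free products of some of the $K_i$.

\begin{lemma}
\label{generators}
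$\Mod(K)$ is generated by the inner automorphisms, the standard moves,
and the twists of the one-ended $K_i$ extended by the identity.
\end{lemma}

\begin{proof}
Let $M$ be the group which they generate. It contains the automorphisms
in (F2), so it does not depend on the Grushko decomposition. Hence it
contains all moves (M2)--(M6), and the twists of any one-ended free
factor, extended by the identity on any complement. It remains to
consider an arbitrary twist $\tau$.

Suppose that $K=U*_EV$. Write $U=U_1*U'$ and $V=V_1*V'$, where $U_1$
and $V_1$ are the smallest free factors containing $E$. Then
$K=J*U'*V'$ with $J=U_1*_EV_1$, and $z\in\bar J$ by (\ref{conj}). So
$\tau$ is the composite of a twist of $J$ and a move (M2). If $U_1=E$
or $V_1=E$, this twist of $J$ is an inner automorphism of $\bar J$.
Otherwise $J$ is one-ended by (F1). In both cases $\tau\in M$.

Suppose that $K=\gp{U,s\mid sEs^{-1}=E'}$. Take a Grushko decomposition
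of $U$ relative to $E$ and $E'$. After multiplying $s$ on the left by
an element of $U$, there are two cases. In the first, $U=U_1*U'$, where
$U_1$ contains $E$ and $E'$ and is freely indecomposable relative to
them. Then $\tau$ is a twist of the free factor $\gp{U_1,s}$, which is
one-ended by (F1). In the second, $U=U_1*U_2*U'$ with $E\subset U_1$
and $E'\subset U_2$. Then $K=J*\gp{s}*U'$ with
$J=U_1*_E s^{-1}U_2s$, and $\tau$ is a composite of a twist of this
amalgam and moves (M3).
\end{proof}

\begin{lemma}
\label{adapted}
If $B\lessdot K$, there are a Grushko decomposition
$K=K_1*\cdots*K_m$ and a subgroup $B_1\lessdot K_1$ such that
$B=B_1*K_2*\cdots*K_m$.
\end{lemma}

\begin{proof}
Let $K=B*_{w=t^p}\gp{t}$, and let $B_1$ be the smallest free factor of
$B$ containing $w$. Then $K_1=B_1*_{w=t^p}\gp{t}$ is cyclic if
$B_1=\gp{w}$, and otherwise it is one-ended by (F1). Decompose a
complement of $B_1$ to obtain the other factors.
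\end{proof}

We next compare a root extension $B\lessdot K$, where $K$ is one-ended,
with another cyclic splitting of $K$. There are two cases, according to
whether or not the root is elliptic.

\begin{lemma}
\label{elliptic}
Let $B\lessdot K$ with $K$ one-ended, and let $T$ be the tree of a
cyclic splitting of $K$ in which the root is elliptic. Then each edge
of the minimal $B$-invariant subtree has infinite cyclic stabilizer
in $B$.
\end{lemma}

\begin{proof}
Write $K=B*_{w=t^p}\gp{t}$. An edge with trivial stabilizer would give
a non-trivial free splitting of $B$ in which $w$ is elliptic. Adjoining
$t$ to the vertex group which contains $w$ would give one of $K$.
\end{proof}

If the root is not elliptic, (F3) applies, and the splitting
$B*_{w=t^p}\gp{t}$ is dual to a curve on a surface $\Sigma\subset X$.
The part of $\Sigma$ on the side of $\gp{t}$ has cyclic fundamental
group, so it is a M\"obius band and $p=2$. In particular {\it this case
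occurs only when $2$ is inverted}.

For a one-sided simple closed curve $c$ on $\Sigma$, put
$B_c=\pi_1(X\setminus c)$. By van Kampen's theorem $B_c\lessdot K$,
with root $c$. This subgroup is defined up to conjugacy, and $B$ is one
of the $B_c$.

\begin{lemma}
\label{surface}
Assume that $2$ is inverted, and let $c$ be a one-sided simple closed
curve on $\Sigma$.
\begin{enumerate}
\item[\rm (i)] For any other such curve $c'$, there is
$\alpha\in\Mod(B_c)$ with $\alpha B_c=B_{c'}$. Hence
$\Mod(B_c)=\Mod(B_{c'})$.
\item[\rm (ii)] The twists of a splitting of $K$ dual to a two-sided
curve $d$ on $\Sigma$ belong to $\Mod(B_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The conclusion defines an equivalence relation on one-sided curves.
Let $c$ and $c'$ meet transversally in $k$ points. If $k\geq2$, take an
arc of $c'$ between two consecutive intersection points. Together with
the two arcs of $c$ having the same endpoints, it forms two simple
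closed curves whose classes add up to $[c]$ modulo $2$. One of them,
$c''$, is therefore one-sided. It can be isotoped to meet $c$ at most
once, and it can be isotoped to meet $c'$ at most $k-1$ times. By
induction it is enough to treat $k\leq1$.

If $k=0$, join M\"obius neighborhoods of $c$ and $c'$ by a band. The
result is a Klein bottle $N$ with one hole. Its group is free on the
cores $a$ and $b$, and its boundary is $u=a^2b^2$. Let $U$ be the
fundamental group of $X\setminus N$. Then
\begin{equation}
\label{klein}
B_c=U*\gp{b},\qquad B_{c'}=U*\gp{a},\qquad a=(ub^{-2})^{1/2}.
\end{equation}
So a composite of moves (M3) carries $B_c$ to $B_{c'}$.

If $k=1$, a regular neighborhood $N$ of $c\cup c'$ is a projective
plane with two holes. Its group is free on the classes $a$ and $b$ of
$c$ and $c'$. Cutting $N$ along $c$ gives a pair of pants whose group
is generated by the two boundary loops $u=ab$ and $v=b^{-1}a$ of $N$.
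Notice that $uv=a^2$. Cutting along $c'$ instead gives a pair of pants
whose group is generated by the boundary loops $u$ and
$ab^{-1}=ava^{-1}$. If $X\setminus N$ has two components, with groups
$U\ni u$ and $V\ni v$, it follows that
$$
B_c=U*V,\qquad B_{c'}=U*aVa^{-1},
$$
and we take a move (M4). If $X\setminus N$ is connected, with group
$U$, then $v=xv'x^{-1}$ for some $v'\in U$, where
$$
B_c=U*\gp{x},\qquad B_{c'}=U*\gp{ax},
$$
and we take a move (M5).

(ii) By (i) we may choose $c$ as we please. Suppose that some one-sided
curve $c$ misses $d$. It is then elliptic in the tree $T$ dual to $d$.
A twist is given by a labelling of $T$. Restrict the labelling to the
minimal $B_c$-invariant subtree, and apply Lemmas~\ref{elliptic}
and~\ref{multitwist}.

Otherwise $\Sigma\setminus d$ is orientable. Then $d$ does not separate
$\Sigma$, and a simple closed curve which crosses it once is one-sided.
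A regular neighborhood of the two curves is a Klein bottle $N$ with one
hole. It is obtained by gluing two boundary circles of a pair of pants
to form $d$. So $\pi_1N$ is free on the class $\gamma$ of $d$ and a
stable letter $x$, and its boundary is
$$
u=\gamma x\gamma x^{-1}=(\gamma x)^2x^{-2}.
$$
The usual cut-and-paste identifies this with the model used in
(\ref{klein}), with $a=\gamma x$ and $b=x^{-1}$. Taking for $c$ the
core $a$, we get $B_c=U*\gp{x}$ and $\gamma=(ux^2)^{1/2}x^{-1}$. The
element $\gamma$ is neither peripheral nor a proper power in
$\pi_1\Sigma$, so it generates its centralizer in $K$, and
$C_\Lambda(\gamma)=\gamma^R$. Up to an inner automorphism, a twist
along $d$ therefore fixes $U$ and sends $x$ to $x\gamma^r$. This is a
move (M6) of $B_c$.
\end{proof}

\begin{proposition}
\label{monotone}
If $B\subset K$ are lattices, then $\Mod(K)\subset\Mod(B)$.
\end{proposition}

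\begin{proof}
By Proposition~\ref{tower} we may assume $B\lessdot K$. Take the
decomposition of Lemma~\ref{adapted}. If $K_1$ is cyclic, $B$ is the
image of $K$ under a move (M3), and the two modular groups agree.

Suppose that $K_1$ is one-ended, and consider the generators given by
Lemma~\ref{generators}. Since $\bar B_1=\bar K_1$, the standard moves
of $K$ are moves of $B$, and so are the twists of $K_i$ for $i>1$. Let
$\tau$ be a twist of $K_1$, with tree $T$. If the root is elliptic in
$T$, then $\tau\in\Mod(B_1)$ by Lemmas~\ref{elliptic}
and~\ref{multitwist}. If not, then $\tau\in\Mod(B_1)$ by (F3) and
Lemma~\ref{surface}(ii). Its extension by the identity thus lies in
$\Mod(B)$.
\end{proof}

\section{Isomorphisms between localizations}

The key step is to compare two ways of removing a root from the same
lattice.

\begin{lemma}
\label{exchange}
Let $A\lessdot K$ and $B\lessdot K$ be lattices. There are a lattice
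$C$, with $C=B$ or $C\lessdot B$, and an element $\beta\in\Mod(C)$ such
that $\beta C\subset A$.
\end{lemma}

\begin{proof}
Assume first that $K$ is one-ended. Write $K=A*_{w=t^p}\gp{t}$, and let
$T$ be the tree of this splitting. If the root of $B\lessdot K$ is not
elliptic in $T$, then (F3) shows that $A$ and $B$ are the complements
of two one-sided curves on one surface. By Lemma~\ref{surface}(i) we
can take $C=B$.

So assume that this root is elliptic. If $B$ fixes a vertex of $T$, it
is conjugate into $A$, since it is not cyclic. Otherwise let $S$ be the
minimal $B$-invariant subtree. Its edges have non-trivial stabilizers
in $B$ by Lemma~\ref{elliptic}.

The $t$-vertices of $S$ form a single $B$-orbit. Indeed, let $o$ and
$go$ be two of them, with $g\in K$. Their stabilizers in $B$ have
finite index in the cyclic groups $K_o$ and $gK_og^{-1}$. Hence some
non-trivial $a\in B_o$ satisfies $gag^{-1}\in B$. By (\ref{conj}),
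$g\in B\,C_K(a)=BK_o$, as claimed.

Write $B_o=\gp{z}$. If $z$ fixes the edges at $o$, put $C=B$.
Otherwise, in the graph of groups $B\backslash S$ all edge groups at
$o$ are equal to $\gp{z^p}$. Replace the vertex group $\gp{z}$ by
$\gp{z^p}$, and let $C$ be the fundamental group of the new graph of
groups. Then $B=C*_{\gp{z^p}}\gp{z}$, so $C\lessdot B$ and
$C\cap\gp{z}=\gp{z^p}$. In both cases, the Bass--Serre tree of $C$ maps
onto a $C$-invariant subtree $S'$ of $T$ with two properties: its edges
have non-trivial stabilizers in $C$, and the stabilizer in $C$ of each
of its $t$-vertices fixes all adjacent edges.

We now label $S'$. At each $t$-vertex $o$ choose an edge $e_o$. For
each edge $e$ of $S'$ oriented towards $o$, choose $z_e\in K_o$ which
carries $e_o$ to $e$. These choices can be made $C$-equivariantly,
because $C_o$ fixes the edges at $o$ and centralizes $K_o$. Put
$z_{\bar e}=z_e^{-1}$. If a path enters $o$ along $e$ and leaves along
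$\bar f$, the product of these two labels is $z_ez_f^{-1}$, which
carries $f$ to $e$. It follows that $Z(v,v')\,v'=v$ for all
$A$-vertices $v$ and $v'$ of $S'$. The element $\tau\in\Mod(C)$ of
Lemma~\ref{multitwist} thus satisfies $\tau(h)v=v$ for all $h\in C$. So
$\tau C$ lies in a conjugate of $A$, and the one-ended case is proved.

In general, Lemma~\ref{adapted} provides Grushko decompositions of $K$
adapted to $A$ and to $B$. By (F2) and Proposition~\ref{monotone}, we
may replace $A$ by its image under an automorphism of $K$ lying in
$\Mod(K)$, and assume that the two decompositions coincide. If the two
roots lie in different factors, remove both to get $C\lessdot B$ with
$C\subset A$. Suppose that they lie in the same cyclic factor $\gp{x}$,
which $A$ and $B$ meet in $\gp{x^p}$ and $\gp{x^q}$. Then we replace
this factor by $\gp{x^{pq}}$. If they lie in the same one-ended factor,
we apply the case above to this factor and extend by the identity.
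\end{proof}

\begin{proposition}
\label{push}
For any two lattices $G$ and $H$ in $\Lambda$, there are a lattice
$H'\subset H$ and $\alpha\in\Mod(H')$ such that $\alpha H'\subset G$.
\end{proposition}

\begin{proof}
Suppose first that $G\lessdot K$ for some lattice $K\supset H$. We use
induction on the length of a tower from $H$ to $K$. If $H=K$, take
$H'=G$. Otherwise let $B\lessdot K$ be the last step of the tower.
Lemma~\ref{exchange} gives $C$ and $\beta\in\Mod(C)$ with
$\beta C\subset G$. There are $H'\subset H$ and $\alpha\in\Mod(H')$
with $\alpha H'\subset C$; this is trivial if $C=B$, and holds by
induction if $C\lessdot B$. By Proposition~\ref{monotone},
$$
\Mod(C)\subset\Mod(\alpha H')=\Mod(H'),
$$
so $\beta\alpha$ is as required.

In general, choose a tower $G=G_0\lessdot\cdots\lessdot G_k$ with
$H\subset G_k$. Suppose that $\alpha H'\subset G_i$, where $i\geq1$,
$H'\subset H$ and $\alpha\in\Mod(H')$. The first case, applied to
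$\alpha H'$, gives a lattice $H''\subset H'$ and
$\beta\in\Mod(\alpha H'')$ with $\beta\alpha H''\subset G_{i-1}$. As
$\alpha\in\Mod(H')\subset\Mod(H'')$, we have
$\beta\alpha\in\Mod(H'')$. Descending induction on $i$ completes the
proof.
\end{proof}

\begin{theorem}
\label{classification}
Let $G$ be hyperbolic and let $H$ be a finitely generated group which
embeds in $L_PH$. Then $L_PG\cong L_PH$ if and only if $G$ and $H$ are
towers over isomorphic hyperbolic groups.
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma~\ref{root}(iv). Conversely, we may
assume that $G\neq1$ and regard $G$ and $H$ as lattices in one group
$\Lambda$. Take $H'$ and $\alpha$ as in Proposition~\ref{push}. By
Proposition~\ref{tower} the group $H'$ is hyperbolic, $H$ is a tower
over $H'$, and $G$ is a tower over $\alpha H'\cong H'$.
\end{proof}

Call a hyperbolic group {\it reduced} if none of its one-ended free
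factors is a root extension. Free groups are reduced, and so are
hyperbolic orientable surface groups and one-ended groups without
cyclic splittings. A root extension $A*_{w=t^p}\gp{t}$ maps onto $\Z/p$
by killing $A$, which is the mechanism behind \cite[Lemma~3.1]{RSV}.
Hence perfect hyperbolic groups are reduced too.

\begin{theorem}
\label{reduced}
Let $G$ be a non-trivial reduced hyperbolic group.
\begin{enumerate}
\item[\rm (i)] Every lattice in $L_PG$ is a tower over $\alpha G$ for
some $\alpha\in\Mod(G)$.
\item[\rm (ii)] If $H$ is reduced and $L_PH\cong L_PG$, then
$H\cong G$.
\item[\rm (iii)] $\Aut(L_PG)=\Mod(G)\cdot\Aut(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B\lessdot G$, the factor $K_1$ in Lemma~\ref{adapted} is cyclic, so
$B$ is the image of $G$ under a move (M3). By induction, every lattice
contained in $G$ is the image of $G$ under an element of $\Mod(G)$. In
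particular it is isomorphic to $G$ and has the same modular group. Now
(i) follows from Propositions~\ref{push} and~\ref{tower}, and (ii) from
Theorem~\ref{classification}.

Let $\phi\in\Aut(L_PG)$. By (i) there is $\alpha\in\Mod(G)$ with
$\phi^{-1}\alpha G\subset G$. Then $\phi^{-1}\alpha G=\beta G$ for some
$\beta\in\Mod(G)$, so $\beta^{-1}\phi^{-1}\alpha\in\Aut(G)$. Since
$\Aut(G)$ normalizes $\Mod(G)$, this proves (iii).
\end{proof}

For example, let $G$ be the fundamental group of a closed negatively
curved manifold of dimension at least three. It has no free or cyclic
splittings, so every automorphism of $L_PG$ is, up to conjugation,
induced by an automorphism of $G$. For a closed orientable hyperbolic
surface, $\Out(L_PG)$ is generated by the mapping classes and the
powers of Dehn twists with exponents in $R$. For free groups we obtain
the following.

\begin{theorem}
\label{nielsen}
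If $2$ is not inverted, every automorphism of $L_PF_n$ is tame. If $2$
is inverted, $\Aut(L_PF_n)$ is generated by the tame automorphisms and
the moves {\rm (M4)}, {\rm (M5)} and {\rm (M6)} associated with
partitions of the basis $\{x_1,\dots,x_n\}$ into two parts.
\end{theorem}

\begin{proof}
By Nielsen's theorem $\Aut(F_n)$ consists of tame automorphisms. By
Lemma~\ref{generators}, $\Mod(F_n)$ is generated by the inner
automorphisms and the standard moves for the decomposition
$\gp{x_1}*\cdots*\gp{x_n}$. The standard moves (M3) are elementary, and
the standard moves (M2) are products of these. Now apply
Theorem~\ref{reduced}(iii).
\end{proof}

For spaces, $L_P$ is the localization with respect to the maps
$S^1\to S^1$ whose degree is an inverted prime \cite{CP}. For free
groups the first assertion below is \cite[Theorem~8.7]{CP}.

\begin{corollary}
\label{spaces}
If $G$ is hyperbolic, then $L_PBG\simeq BL_PG$. Consequently:
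\begin{enumerate}
\item[\rm (i)] Two acyclic aspherical complexes with hyperbolic
fundamental groups are homotopy equivalent if and only if their
$P$-localizations are.
\item[\rm (ii)] For $n\geq2$, the group of free homotopy classes of
self-equivalences of the $P$-localization of a wedge of $n$ circles is
generated by the elementary ones if and only if $2\in P$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A\lessdot K$, then $BA\to BK$ is a homotopy push-out of the degree
$p$ map of the circle, so it is an $L_P$-equivalence. Passing to the
telescope, the same holds for $BG\to BL_PG$, and the target is a
$P$-local space. The fundamental groups in (i) are perfect, hence
reduced, so Theorem~\ref{reduced}(ii) applies. The group in (ii) is
$\Out(L_PF_n)$, so (ii) follows from Theorems~\ref{wild}
and~\ref{nielsen}.
\end{proof}

Two questions are left open. We have not shown that every hyperbolic
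group is a tower over a reduced one. If it is,
Theorem~\ref{reduced} provides a minimal model for each localization,
unique up to isomorphism. We have also not determined the relations
between the generators of Theorem~\ref{nielsen}, or the full
abelianization of the automorphism group of a free $\Q$-group.

\end{document}
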